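# A uniform Tits alternative for cancellative hyperbolic monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamann proved that a non-elementary, finitely generated, cancellative hyperbolic monoid contains a free monoid of rank 2, has exponential growth, and does not contain ℕ×ℕ. We strengthen all three statements. There is an integer $N$, depending only on the hyperbolicity constant and the number of generators, such that the $N$-th powers of any two elements either commute or generate a free monoid of rank 2. Every subset either generates a submonoid of a virtually cyclic group, or has two products of length at most $N$ that generate a free monoid of rank 2. In the non-elementary case, growth is purely exponential, and a positive proportion of every large ball is the basis of a free submonoid. Neither one-sided cancellation law suffices.

## 1. Introduction

Let $M$ be a monoid with a finite generating set $A$. Write $|x|$ for word length and $d(x,y)=\inf\{|t|:xt=y\}$ for directed distance in the right Cayley graph. Following Gray and Kambites [GK], $M$ is *(strongly) $\delta$-hyperbolic* if the following holds whenever $P,Q,R$ are directed geodesics from $x$ to $y$, from $y$ to $z$, and from $x$ to $z$:

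- each vertex $v$ of $P$ has $d(R,v)\le\delta$ or $d(v,Q)\le\delta$;
- each vertex $v$ of $Q$ has $d(P,v)\le\delta$ or $d(v,R)\le\delta$;
- each vertex $v$ of $R$ has $d(P,v)\le\delta$ or $d(v,Q)\le\delta$.

### Previous results

Gray and Kambites proved that left cancellative hyperbolic monoids are finitely presented and have polynomial Dehn function. The strongest results known to me on free submonoids and growth are due to Hamann [H]. He showed that an infinite cancellative hyperbolic monoid has an element of infinite order, that such elements are undistorted, and that ℕ×ℕ is not a submonoid. If the hyperbolic boundary is infinite, he showed that the monoid contains a free monoid of rank 2, and so grows exponentially.

Much more is known for hyperbolic *groups*. Uniform exponential growth is due to Koubi [K]. Versions for subgroups and subsets are due to Arzhantseva–Lysenok [AL2] and Delzant–Steenbock [DS]. Fujiwara [F] proved that uniformly bounded powers of independent elements generate a free group. Purely exponential growth is due to Coornaert [C], and Yang [Y] constructed large free subsemigroups. These results do not cover cancellative hyperbolic monoids, which need not embed in any group (Example 8.1).

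### New results

A family of elements is *free* if distinct words in it have distinct values. A monoid is *elementary* if it embeds in a virtually cyclic (possibly finite) group. For $S\subseteq M$, let $\langle S\rangle$ be the submonoid generated by $S$, and $S^{\le n}$ the set of products of at most $n$ elements of $S$.

In the next three theorems, $M$ is cancellative and $\delta$-hyperbolic with respect to $A$, and **$N$ is a positive integer depending only on $\delta$ and $\#A$.**

**Theorem A (uniform power alternative).** For all $g,h\in M$, either $g^Nh^N=h^Ng^N$ or the pair $(g^N,h^N)$ is free. In the first case, if $g$ and $h$ have infinite order, then $\langle g,h\rangle$ is elementary.

**Theorem B (uniform Tits alternative).** For every subset $S\subseteq M$, exactly one of the following holds.

1. $\langle S\rangle$ is elementary.
2. $S^{\le N}$ contains a free pair. In particular, $\#S^{\le n}\ge 2^{\lfloor n/N\rfloor}$ for all $n$.

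**Theorem C (large free submonoids and purely exponential growth).** Suppose $M$ is not elementary. Let $\Sigma_r=\{x:|x|=r\}$ and $B_r=\{x:|x|\le r\}$. There are $\lambda\ge 2^{1/N}$ and $C\ge1$ such that
$$\lambda^r\le\#\Sigma_r\le C\lambda^r\qquad(r\ge0).$$
Moreover, for all large $r$, the ball $B_r$ contains a free family of at least $\#B_r/C$ elements.

In Theorem B, the submonoid need not be finitely generated, hyperbolic or undistorted. It follows that every finitely generated submonoid is finite, has linear growth, or has growth rate at least $2^{1/N}$ for every finite generating set. This excludes ℕ×ℕ, and also every other monoid of superlinear subexponential growth. An elementary $M$ has finite boundary (Remark 8.4), so the case $S=A$ contains Hamann's theorems on free submonoids and growth.

The proofs are self-contained and do not use the boundary. They adapt several ideas from hyperbolic groups:

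- Gromov's local-to-global principle (Lemma 2.2);
- minimising displacement, as in [K] (Lemma 3.1);
- the counting proof that cyclic subgroups are undistorted, as in [BH, III.Γ.3] and [H] (Lemma 3.2);
- the analysis of overlapping axes, as in [F] (Sections 5 and 6);
- the insertion of connecting elements, as in [AL1, Y] (Section 7).

In a monoid one cannot move the base point by conjugating at will, nor form commutators. Proposition 4.1 replaces the first operation, and Lemmas 5.1 and 5.3 replace the second.

## 2. A calculus of prefixes

Until Section 8, $M$ is cancellative and $\delta$-hyperbolic, with $\delta$ an integer. Unless stated otherwise, a *constant* is a positive integer depending only on $\delta$ and $\#A$. The same applies to the constants implied by $O(\cdot)$.

Put
$$c(x,y)=|x|+|y|-|xy|\ge0 .$$
If $w=pq$ and $c(p,q)\le C$, we call $p$ a *$C$-prefix* and $q$ a *$C$-suffix* of $w$. A *cut* of $w$ is a factorisation $w=pq$ with $c(p,q)=0$, that is, one obtained by cutting a geodesic word. By the triangle inequality, a $C$-prefix of a $C'$-prefix of $w$ is a $(C+C')$-prefix of $w$.

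Fix geodesic words for $x$, $y$ and $xy$, and consider cuts of these words. By cancellativity, the first two hyperbolicity conditions say:

**(T)** For each cut $x=x_1x_2$, either $|x_2y_1|\le\delta$ for some cut $y=y_1y_2$, or $x_1=w_1t$ with $|t|\le\delta$ for some cut $xy=w_1w_2$.

**(T′)** For each cut $y=y_1y_2$, either $|x_2y_1|\le\delta$ for some cut $x=x_1x_2$, or $y_2=tw_2$ with $|t|\le\delta$ for some cut $xy=w_1w_2$.

We use only cancellativity, (T) and (T′). Reversing the multiplication interchanges (T) and (T′), so every statement below has a valid *mirror image*. The first alternative in (T) gives $|xy|\le|x_1|+\delta+|y|$, that is,
$$c(x,y)\ge|x_2|-\delta. \tag{2.1}$$

Set
$$\beta=\sum_{i=0}^{\delta}(\#A)^i,\qquad \mu=\delta+2\beta,\qquad \kappa=4\mu(2\delta+1),\qquad \ell(C)=2C+3\kappa .$$

Part (a) of the next lemma is a variant of the triangle quasi-inequality of [GK]. Part (d) is a coarse form of Levi's lemma for free monoids.

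**Lemma 2.1.**

(a) $\bigl||xy|-|x|\bigr|\le\kappa|y|$, $\ \bigl||xy|-|y|\bigr|\le\kappa|x|$, and $c(x,y)\le\kappa\min(|x|,|y|)$.

(b) If $x=x_1x_2$ is a cut and $c(x,y)\ge\kappa(|x_2|+1)$, then every geodesic word for $y$ has a cut $y=y_1y_2$ with $|x_2y_1|\le\delta$.

(c) If $|y|\ge c(x,y)+c(y,z)+\kappa$, then $c(xy,z)\le c(y,z)+\kappa$ and $c(x,yz)\le c(x,y)+\kappa$.

(d) Let $p,p'$ be $C$-prefixes of $w$. Then $pf=p'f'$ for some $f,f'$ of length at most $\bigl||p|-|p'|\bigr|+\kappa(C+1)$. If $|p'|\ge|p|+\kappa(C+1)$, then $p$ is a $\kappa(C+1)$-prefix of $p'$.

(e) Let $Y,P_0,\dots,P_s$ be $C$-prefixes of $w$, with $|P_{i+1}|\le|P_i|+C$ for all $i$ and $|P_0|+\kappa(C+1)\le|Y|\le|P_s|$. Then $Y=P_it$ for some $i$ and some $t$ with $|t|\le3\kappa(C+1)$.

*Proof.* (a) Apply (T) with $y=a\in A$. By right cancellation, at most $2\beta$ of the vertices $x_1$ satisfy the first alternative. The others have $|x_1|\le|xa|+\delta$. Hence $|x|\le|xa|+\mu$. Induction gives $\bigl||xy|-|x|\bigr|\le\mu|y|$. This and its mirror image prove (a), and also give
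$$|c(xt,y)-c(x,ty)|\le2\mu|t|. \tag{2.2}$$

(b) The second alternative of (T), together with (2.2), would give $c(x,y)\le2\mu(\delta+|x_2|)<\kappa(|x_2|+1)$.

(c) Choose a cut $y=y_1y_2$ with $|y_1|>c(x,y)+\delta$ and $|y_2|>c(y,z)+2\delta$. By (T′) and the mirror image of (2.1), there is a cut $xy=w_1w_2$ with $y_2=tw_2$ and $|t|\le\delta$. Thus $w_1=xy_1t$.

Apply (T) to the product $xy\cdot z$ and this cut. If $|w_2z_1|\le\delta$ for a cut $z=z_1z_2$, then $|y_2z_1|\le2\delta$. This gives $c(y,z)\ge|y_2|-2\delta$, which is false. So $w_1=r_1t'$ with $|t'|\le\delta$ for some cut $xyz=r_1r_2$. Two applications of (2.2) give $c(xy_1,y_2z)\le4\mu\delta\le\kappa$. Hence
$$|xyz|\ge|xy_1|+|y_2z|-\kappa\ge|xy|+|yz|-|y|-\kappa,$$
which is equivalent to each assertion.

(d) We may assume $C$ is an integer. Put $D=C+2\delta+1$, and let $v_0,\dots,v_n$ be a geodesic from $1$ to $w=pq$. We claim that $d(v_i,p)\le D$ for some $i$. If $|p|\le C+\delta$, take $i=0$. Otherwise take a cut $p=p_1p_2$ with $|p_2|=C+\delta+1$, and apply (T) and (2.1). In the same way, (T′) gives $j$ with $d(p,v_j)\le D$.

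Both $i$ and $j$ differ from $|p|$ by at most $\mu D$. Choose $i',j'$ likewise for $p'$. The common right multiple $v_{\max(j,j')}$ proves the first assertion. If $|p'|\ge|p|+2\mu D$, then $j\le i'$, and so
$$d(p,p')\le2D+i'-j\le|p'|-|p|+4\mu D .$$
Since $4\mu D\le\kappa(C+1)$, the second assertion follows.

(e) Take the largest $i$ with $|P_i|+\kappa(C+1)\le|Y|$. Then $i<s$, so $|Y|-|P_i|\le C+\kappa(C+1)$. Apply (d). ∎

**Lemma 2.2 (chains).** Suppose $c(x_i,x_{i+1})\le C$ for $1\le i<n$, and $|x_i|\ge\ell(C)$ for $1<i<n$. Then
$$c(x_i\cdots x_j,\ x_{j+1}\cdots x_k)\le C+2\kappa\qquad(i\le j<k).$$
In particular, $|x_1\cdots x_n|\ge\sum_i|x_i|-(n-1)(C+2\kappa)$.

*Proof.* Induction using Lemma 2.1(c) gives $c(x_i\cdots x_j,x_{j+1})\le C+\kappa$ and $c(x_j,x_{j+1}\cdots x_k)\le C+\kappa$. If $k>j+1$, apply Lemma 2.1(c) once more, to the triple $(x_i\cdots x_j,\ x_{j+1},\ x_{j+2}\cdots x_k)$. ∎

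**Lemma 2.3 (shortening).** Let $h=pq$ with $c(p,q)\le C$ and $|p|=\ell(C)$. If $|h|\ge2\ell(C)$ and $c(h,h)>C+2\kappa$, then $|qp|<|h|$.

*Proof.* Otherwise $c(q,p)\le c(p,q)\le C$. Since $|q|\ge\ell(C)$, Lemma 2.2 applied to $p,q,p,q$ gives $c(h,h)\le C+2\kappa$. ∎

**Lemma 2.4 (common prefixes).** There is a constant $K_1$ with the following property. Suppose $yM\cap y'M\ne\emptyset$ and $c(x,y),c(x,y')\ge K_1(m+1)$. Then every $0$-prefix $p$ of $y$ of length $m$ is a $K_1$-prefix of $y'$.

*Proof.* Let $L$ be a constant to be chosen, and let $K_1\ge\kappa(L+1)$. By Lemma 2.1(a) there is a cut $x=x_1x_2$ with $|x_2|=L(m+1)$. Fix a geodesic word for $y$ passing through $p$. Lemma 2.1(b) gives a prefix $y_1$ of this word, and a $0$-prefix $y_1'$ of $y'$, with $|x_2y_1|,|x_2y_1'|\le\delta$.

The elements $x_2y_1$ and $x_2y_1'$ have a common right multiple, of which they are $\kappa\delta$-prefixes. Lemma 2.1(d) and left cancellation give
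$$w:=y_1f=y_1'f',\qquad |f|,|f'|=O(1),$$
with a bound independent of $L$.

By Lemma 2.1(a), $|y_1|,|y_1'|\ge(L(m+1)-\delta)/\kappa$. Choosing $L$ large makes these lengths exceed $m$ by any prescribed constant. Then $p$ is a $0$-prefix of $y_1$, so $p$ and $y_1'$ are $O(1)$-prefixes of $w$. By Lemma 2.1(d), $p$ is an $O(1)$-prefix of $y_1'$, and hence of $y'$. Enlarge $K_1$ if necessary. ∎

The *stable length* of $g$ is $\tau(g)=\lim|g^n|/n=\inf|g^n|/n$. We have $\tau(g^n)=n\tau(g)$. By Lemma 2.1(a), $gu=uh$ implies $\tau(g)=\tau(h)$.

**Lemma 2.5 (prefixes of powers).** There is a constant $K_2$ such that every $0$-prefix $p$ of $g$ with $|p|\le\tau(g)-K_2$ is a $K_2$-prefix of $g^a$ for all $a\ge1$.

*Proof.* Put $\theta=\lfloor\tau(g)\rfloor-1$. We may assume $\theta\ge\delta$. The sequence $|g^n|-n\theta$ tends to infinity, so at some $n\ge a$ it exceeds all its earlier values. Then $|g^n|>|g^{n-b}|+\theta$ for $1\le b\le n$.

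Let $x_1$ be a $0$-prefix of $g^b$ with $|x_1|\le\theta-\delta$, and apply (T) to $g^b\cdot g^{n-b}$. The first alternative gives $|g^n|\le|x_1|+\delta+|g^{n-b}|$, which is impossible. By the second alternative and (2.2), $x_1$ is a $\kappa$-prefix of $g^n$.

This applies to $p$, and to a $0$-prefix $p'$ of $g^a$ of length $\theta-\delta$. For $K_2$ large, Lemma 2.1(d) shows that $p$ is a $\kappa(\kappa+1)$-prefix of $p'$, and hence of $g^a$. ∎

## 3. Elements of finite and infinite order

In a cancellative monoid, $xy=1$ implies $yx=1$, so the non-units form an ideal. An element with two equal powers satisfies $g^n=1$ for some $n\ge1$. Hence every non-unit has infinite order.

**Lemma 3.1.** There is a constant $J$ such that $\#T\le J$ whenever $T\subseteq M$ is finite and all elements of $T\cup T^2$ have finite order. Consequently, finite orders are at most $J$, and if $\langle S\rangle$ is infinite, then $S^{\le2J}$ contains an element of infinite order.

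*Proof.* The set $T$ consists of units. Conjugate it by a unit so that $L=\max_{t\in T}|t|$ is least possible. It suffices to bound $L$ by a constant, so suppose $L$ is large.

Call $t\in T$ *long* if $|t|\ge L/2$. If $s,t$ are long, possibly equal, then
$$\max(c(s,t),c(t,s))>L/4-2\kappa,$$
since otherwise Lemma 2.2 gives $|(st)^n|\to\infty$.

Fix $s\in T$ of length $L$, and a $0$-prefix $p$ of $s$ of length $\ell(K_1)$. Then $p$ is a unit. Let $t$ be long. For $x=s$ or for $x=t$, both $c(x,s)$ and $c(x,t)$ exceed $L/4-2\kappa$. By Lemma 2.4, $p$ is a $K_1$-prefix of $t$. By Lemma 2.3, $|p^{-1}tp|<|t|$. If $t$ is not long, then $|p^{-1}tp|\le|t|+(\kappa+1)|p|<L$. This contradicts the minimality of $L$.

For the consequences, first take $T$ to be a finite cyclic group. Next, if $\langle S\rangle$ is infinite, then $S^{\le J}$ has at least $J+1$ elements; take $J+1$ of them as $T$. ∎

For $g$ of infinite order, let
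$$Z(g)=\{x\in M: xg^n=g^nx\text{ for some }n\ge1\}.$$
By cancellativity, if two of $x,y,xy$ lie in $Z(g)$, then so does the third.

**Lemma 3.2.** There is a constant $K$ such that every $g$ of infinite order satisfies $\#(Z(g)\cap B_R)\le K(R+1)$ for all $R\ge0$, and $\tau(g)\ge1/K$.

*Proof.* Choose a power $w$ of $g$ that commutes with all of $Z(g)\cap B_R$ and is very long compared with $R$. Fix a geodesic word for $w$, and cut it in the middle as $w=pq$.

Given $x\in Z(g)\cap B_R$, cut the same word as $w=p'q'$ with $|p'|=|xp|$. As $\bigl||xp|-|p|\bigr|\le\kappa R$, there are $O(R+1)$ possibilities for $p'$. Lemma 2.1(c), applied to $(x,p,q)$ and to $(p',q',x)$, shows that $xp$ and $p'$ are $\kappa$-prefixes of $xw=wx$. By Lemma 2.1(d), $xpf=p'f'$ with $|f|,|f'|=O(1)$. By right cancellation, the triple $(p',f,f')$ determines $x$. This proves the first assertion.

The distinct elements $1,g,\dots,g^n$ of $Z(g)$ have length at most $n\tau(g)+o(n)$. Thus $n+1\le K(n\tau(g)+o(n))$, which proves the second. ∎

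## 4. Moving a non-free pair into good position

If $(g,h)$ is not free, then it satisfies a relation
$$gW=hW' \tag{4.1}$$
with $W,W'$ words in $g,h$. To see this, take two distinct words with equal value. If one is an initial segment of the other, append a suitable letter to both so that this is no longer so. Then cancel their longest common initial segment. In particular $gM\cap hM\neq\emptyset$, and by symmetry $Mg\cap Mh\ne\emptyset$.

**Proposition 4.1.** There is a constant $K_0\ge2\kappa$ with the following property. If $\tau(g),\tau(h)\ge K_0$ and $(g,h)$ is not free, then there is a pair $(g',h')$, satisfying exactly the same relations and having the same stable lengths, with $c(g',g'),c(h',h')\le K_0$.

*Proof.* For every word $W$ in two letters, $W(pq,pq')\,p=p\,W(qp,q'p)$. So the moves $(pq,pq')\leftrightarrow(qp,q'p)$ preserve the set of relations and the stable lengths. Among all pairs reachable by such moves, choose one, still called $(g,h)$, with $|g|+|h|$ least.

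Suppose, without loss of generality, that $c(h,h)>K_0$. The constants $C_1,C_2,C_3$ below do not depend on $K_0$, and we take $K_0$ large in terms of them, $K_1$ and $K_2$. For $C\in\{K_1,C_3\}$ we have:

> (∗) No $0$-prefix of $g$ of length $\ell(C)$ is a $C$-prefix of $h$. The same holds for suffixes.

Indeed, moving such a prefix to the end would not lengthen $g$, and it would shorten $h$ by Lemma 2.3.

Apply Lemma 2.4 with $x=y'=h$ and $y=g$. By (∗), $c(h,g)<K_1(\ell(K_1)+1)$. The mirror argument gives the same bound for $c(g,h)$. Let $C_1$ be the maximum of this bound and $K_2$.

Take a $0$-suffix $s$ of $g$ and a $0$-prefix $r$ of $h$, both of length $\ell(C_1)$. The triangle inequality gives $c(s,r)\le c(g,h)\le C_1$. For $a,b\ge1$, Lemma 2.5 and its mirror image give $g^a=us$ and $h^b=rv$ with $c(u,s),c(r,v)\le C_1$. Apply Lemma 2.2 to $u,s,r,v$, and argue likewise with $g$ and $h$ interchanged. We obtain
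$$c(g^a,h^b),\ c(h^b,g^a)\le C_1+2\kappa\qquad(a,b\ge1).$$

Write both sides of (4.1) as alternating products of positive powers of $g$ and $h$, and let $w$ be their common value. All these powers have length at least $K_0$. By Lemma 2.2, the first factors $g^a$ and $h^b$ of the two sides are $(C_1+4\kappa)$-prefixes of $w$.

Put $C_2=K_2+C_1+4\kappa$ and $C_3=\kappa(C_2+1)$. Take a $0$-prefix $p$ of $g$ of length $\ell(C_3)$, and a $0$-prefix $p'$ of $h$ of length $\ell(C_3)+C_3$. By Lemma 2.5, both are $C_2$-prefixes of $w$. By Lemma 2.1(d), $p$ is a $C_3$-prefix of $p'$, and hence of $h$. This contradicts (∗). ∎

## 5. Periodicity

Call $h$ *reduced* if $c(h,h)\le K_0$ and $|h|\ge\ell(K_0+3\kappa)$. By Lemma 2.2, a reduced element satisfies
$$c(h^i,h^j)\le K_0+2\kappa,\qquad |h^i|\ge i|h|/2 . \tag{5.1}$$
Using Lemma 3.2, fix a constant $k_0$ such that $\tau(g^{k_0})\ge\ell(K_0+3\kappa)$ for every $g$ of infinite order.

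**Lemma 5.1 (long overlaps).** There is a constant $K_3$ with the following property. Let $h$ be reduced and
$$w=xh^my=x'h^ny',$$
where $h,x,y,x',y'$ have length at most $R$, and $|w|\ge K_3R$. Then $x'h^j=xe$ for some $j\ge0$ and some $e$ that commutes with a power $h^k$, where $1\le k\le K_3$.

*Proof.* We choose constants $D$, $r_0$, $K_3$, in this order.

Let $s$ be least with $s|h|\ge2(\kappa R+K_0+3\kappa)$. Then $s|h|=O(R)$, while $m|h|,n|h|\ge(K_3-2)R$. Absorb $s$ factors $h$ into each of $x,y,x',y'$, reducing $m$ and $n$ by $2s$. These four elements still have length $O(R)$. By Lemma 2.1(c) and (5.1), the numbers $c(x,h),c(x',h),c(h,y),c(h,y')$ are now at most $K_0+3\kappa$. So Lemma 2.2 applies to the sequences $x,h,\dots,h,y$ and $x',h,\dots,h,y'$.

For $0\le i<m$, it gives
$$|w|=|xh^i|+|h|+|h^{m-i-1}y|+O(1).$$
Hence, for any $0$-prefix $p$ of $h$, the element $xh^ip$ is an $O(1)$-prefix of $w$, of length $|xh^i|+|p|+O(1)$. The same holds for $x'$. Using Lemma 2.2 again,
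$$|xh^{i+r}p|=|xh^ip|+|h^r|+O(1),\qquad |x'h^{j+r}|=|x'h^j|+|h^r|+O(1) \tag{5.2}$$
whenever $i+r<m$ and $j+r<n$. These errors are bounded independently of $r$.

Take the least $j\ge0$ with $|x'h^j|\ge|x|+D$. Starting at $x$, read a geodesic word for $h$ repeatedly. The length rises by at most 1 at each step and tends to infinity. So there are $i\ge0$ and a $0$-prefix $p$ of $h$ with $|xh^ip|=|x'h^j|-D$. Both $|xh^ip|$ and $|x'h^j|$ are $O(R+D)$. By Lemma 2.1(a) and (5.1), so are $i|h|$ and $j|h|$. For $K_3$ large, (5.2) therefore holds for $0\le r\le r_0$, and it gives
$$|x'h^{j+r}|-|xh^{i+r}p|=D+O(1).$$

For $D$ large, Lemma 2.1(d) yields $x'h^{j+r}=xh^{i+r}p\,t_r$ with $|t_r|\le D+O(1)$. For $r_0$ large, two of these elements coincide, say $t_r=t_{r+k}$ with $1\le k\le r_0$. Put $e=h^{i+r}p\,t_r$. Then $xe=x'h^{j+r}$ and
$$xh^ke=x'h^{j+r+k}=xeh^k .$$
So $e$ commutes with $h^k$. For the original $x$ and $x'$, use $h^se$ in place of $e$. ∎

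**Proposition 5.2.** There is a constant $N_0$ such that the following hold for every $g$ of infinite order.

(a) $Z(g)$ is the centraliser of $g^{N_0}$.

(b) $Z(g)$ is elementary, and each $e\in Z(g)$ satisfies $e^rg^a=g^b$ for some $r\ge1$ and $a,b\ge0$.

(c) $\sup_{i,j}c(g^i,g^j)<\infty$.

*Proof.* Let $h$ be a shortest element obtainable from $g^{k_0}$ by moves $uv\mapsto vu$. Then $g^{k_0}w=wh$ for some $w$, so $|h|\ge\tau(g^{k_0})$. Cut $h=pq$ in the middle. By minimality $c(q,p)=0$, so $c(h,h)\le2\kappa$ by Lemma 2.2. Thus $h$ is reduced. By Lemma 2.1(a), the differences $|g^{k_0n+r}|-|h^n|$ are bounded for $n\ge0$ and $0\le r<2k_0$. So (c) follows from (5.1).

(a) If $x\in Z(h)$, then $h^nx=xh^n$ for arbitrarily large $n$. By Lemma 5.1, some $xh^j$ commutes with $h^{K_3!}$, and hence so does $x$. Now cancellation shows that, for every $n$, an element $x$ commutes with $(uv)^n$ if and only if $vxu$ commutes with $(vu)^n$. So the property just proved for $h$ passes back along the moves to $g^{k_0}$. Take $N_0=k_0\cdot K_3!$.

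(b) The element $z=g^{N_0}$ is central in the cancellative monoid $Z(g)$. Hence $Z(g)$ embeds in the monoid $\Gamma$ of fractions $xz^{-n}$, which is partitioned into cosets of the central infinite cyclic group $z^{\mathbb Z}$.

Each coset contains some $x\in Z(g)$. It therefore contains at least $(R-|x|)/|z|$ elements $xz^i$ of $Z(g)\cap B_R$. By Lemma 3.2, there are at most $K|z|$ cosets. So any $e\in Z(g)$ has two powers in one coset, and cancellation gives $e^r\in z^{\mathbb Z}$ for some $r\ge1$. Thus $\Gamma$ is a group, and it is virtually cyclic. ∎

**Lemma 5.3 (long cancellation).** There is a constant $K_4$ with the following property. Let $g,h$ be reduced, let $|g|,|h|,|x|\le R$, and suppose $c(g^a,xh^b)\ge K_4R$ for some $a,b$. Then
$$g^ixh^j=xh^l\qquad\text{for some }i\ge1\text{ and }j,l\ge0 .$$

*Proof.* We choose constants $r_0$, $L$, $K_4$, in this order, with $K_4\ge\kappa(L+r_0+2)$. Put $y=xh^b$ and $k_1=\lceil LR/|g|\rceil$. For $k_1\le k\le k_1+r_0$, we have
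$$LR/2\le|g^k|\le k|g|\le(L+r_0+1)R\le|g^a|,$$
where the last inequality comes from Lemma 2.1(a). In particular $k\le a$, and $g^k$ is an $O(1)$-suffix of $g^a$.

Let $s$ be a $0$-suffix of $g^a$ of length $|g^k|$. The mirror image of Lemma 2.1(d) gives $fs=f'g^k$ with $|f|,|f'|=O(1)$. Lemma 2.1(b) gives a $0$-prefix $Y_k$ of $y$ with $|sY_k|\le\delta$. By Lemma 2.1(a),
$$|g^kY_k|=O(1),\qquad |Y_k|\ge(LR/2-O(1))/\kappa,$$
with implied constants independent of $r_0$ and $L$. For $r_0$ large, two of the elements $g^kY_k$ coincide. So $Y_k=g^iY_{k+i}$ for some $k$ and some $1\le i\le r_0$.

By (5.1) and Lemma 2.1(a), the elements $xh^m$ with $0\le m\le b$ are $O(R)$-prefixes of $y$. For $L$ large, Lemma 2.1(e) gives $Y_k=xh^mt$ and $Y_{k+i}=xh^nt'$ with $|t|,|t'|=O(R)$. Thus
$$Y_k=xh^mt=(g^ix)h^nt',$$
where $g^ix,t,t'$ have length $O(R)$ independently of $L$. For $L$ large, Lemma 5.1 gives $g^ixh^j=xe$ with $e\in Z(h)$.

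Multiplying on the right by a power of $h$, we may assume that $N_0$ divides $j$. Then $h^j$ commutes with $e$, and induction gives $g^{ir}xh^{jr}=xe^r$ for all $r\ge1$. By Proposition 5.2(b), $e^rh^u=h^v$ for some $r\ge1$ and $u,v\ge0$. Hence $g^{ir}xh^{jr+u}=xh^v$. ∎

## 6. Proofs of Theorems A and B

Call $g$ and $h$ *independent* if no positive power of $g$ commutes with a positive power of $h$.

**Proposition 6.1.** There is a constant $n$ such that $(g^n,h)$ is free whenever $g,h$ are reduced and independent and $|g|\ge|h|$.

*Proof.* Put $T=|g|$. No implied constant in this proof depends on $n$.

*Step 1: for all $a,b\ge0$, both $c(g^a,h^b)$ and $c(h^b,g^a)$ are less than $K_4T$.*

If $c(g^a,h^b)\ge K_4T$, then Lemma 5.3 with $x=1$ gives $g^ih^j=h^l$ with $i\ge1$. So $g^i\in Z(h)$, contrary to independence. The other case is symmetric.

*Step 2: for all $a,b,a'\ge1$, we have $c(g^a,h^bg^{a'})=O(T)$.*

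If $|h^b|\ge2K_4T+\kappa$, this follows from Step 1 and Lemma 2.1(c). Otherwise $x=h^b$ has length $O(T)$. By Lemma 5.3, with both reduced elements equal to $g$, it suffices to exclude a relation $g^ixg^j=xg^l$ with $i\ge1$.

If $l\ge j$, then $g^ix=xg^{l-j}$. Comparing stable lengths gives $l-j=i$, so $x\in Z(g)$.

If $k=j-l>0$, then $g^ixg^k=x$. Iterating gives $g^{i^2}xg^{ik}=x=g^{ik}xg^{k^2}$, and hence
$$g^{i^2}x^2=g^{i^2}x\,g^{ik}xg^{k^2}=x^2g^{k^2}.$$
Comparing stable lengths gives $i=k$, so $x^2\in Z(g)$. Both cases contradict independence.

*Step 3: a relation produces prefixes of a common element.*

Suppose $(g^n,h)$ is not free. Take a relation of the form (4.1) for this pair, and multiply both sides on the right by $g^n$. Let $w$ be the common value. Each side is a product of blocks $h^bg^a$ with $a\ge n$ and $b\ge1$, except that the first block on the left side has $b=0$.

By Step 1 and (5.1), every block has length at least $nT/2-O(T)$. For $n$ large, Lemma 2.1(c) and Steps 1 and 2 give
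$$c(h^bg^a,h^{b'}g^{a'})\le c(g^a,h^{b'}g^{a'})+\kappa=O(T)$$
for consecutive blocks. So for $n$ large, Lemma 2.2 applies to both sides. Their first blocks, say $g^{a}$ and $h^bg^{a'}$, are $O(T)$-prefixes of $w$. By Step 1 and (5.1), all the elements
$$g^i\ \ (0\le i\le n),\qquad h^j\ \ (0\le j\le b),\qquad h^bg^i\ \ (0\le i\le n)$$
are then $O(T)$-prefixes of $w$.

*Step 4: the contradiction.*

Choose a constant $L$ large compared with the constants so far, and then $n$ large compared with $L$.

Suppose $|h^b|\ge LT$. Take the least $j$ with $|h^j|\ge LT$. Then $j\le b$ and $|h^j|\le(L+1)T\le|g^n|$. Lemma 2.1(e), with $P_i=g^i$, gives $h^j=g^it$ with $|t|=O(T)$ independently of $L$. Thus
$$h^{j+1}=g^i(th)=hg^it,$$
and this element has length at least $(L-\kappa)T$. Lemma 5.1, applied to the reduced element $g$, gives $hg^r\in Z(g)$ for some $r\ge0$. So $h\in Z(g)$, a contradiction.

Suppose $|h^b|<LT$, and put $m=\lfloor n/4\rfloor$. For $n$ large, $|g^m|\le nT/4\le|h^bg^n|$, and $|g^m|-|h^b|$ exceeds any prescribed multiple of $T$. Lemma 2.1(e), with $P_i=h^bg^i$, gives $g^m=h^bg^it$ with $|t|=O(T)$. For $n$ large, Lemma 5.1 gives $h^bg^r\in Z(g)$ for some $r\ge0$. So $h^b\in Z(g)$, again a contradiction. ∎

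**Proof of Theorem A.** Let $N$ be any positive multiple of $N_1=J!\,N_0k_0n$, with $n$ as in Proposition 6.1. If $g$ or $h$ has finite order, its $N$-th power is $1$. So assume both have infinite order.

Suppose they are not independent. Then $h^b\in Z(g)$ for some $b\ge1$. By Proposition 5.2(b), there are $r\ge1$ and $k\ge0$ with
$$h^r=g^k\qquad\text{or}\qquad h^rg^k=1. \tag{6.1}$$
Here $k\ge1$, since $h$ has infinite order. In either case $h$ commutes with $g^k$. So $\langle g,h\rangle$ lies in the elementary monoid $Z(g)$, and $h$ commutes with $g^N$ by Proposition 5.2(a).

Suppose they are independent. If $(g^{k_0},h^{k_0})$ is free, then so is $(g^N,h^N)$. Otherwise Proposition 4.1 gives reduced elements $g',h'$ satisfying the same relations as $g^{k_0},h^{k_0}$. They are independent, so $((g')^n,(h')^n)$ is free by Proposition 6.1. Hence $(g^{k_0n},h^{k_0n})$ is free, and so is $(g^N,h^N)$. ∎

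**Proof of Theorem B.** The alternatives are exclusive, since virtually cyclic groups have at most linear growth. Take $N=3JN_1$, and suppose $S^{\le N}$ contains no free pair. By Theorem A with exponent $N_1$, no two elements of $S^{\le3J}$ are independent.

Suppose first that $S$ contains a non-unit $g$. For each $s\in S$, the element $gs$ is a non-unit, so it has infinite order. By (6.1), $gs\in Z(g)$, and hence $s\in Z(g)$. So $\langle S\rangle\subseteq Z(g)$ is elementary.

Now suppose $S$ consists of units. If $\langle S\rangle$ is finite, it is a finite group. Otherwise Lemma 3.1 gives $g\in S^{\le2J}$ of infinite order. Let $E$ be the group of units $s$ such that $sg^as^{-1}=g^b$ for some nonzero integers $a,b$.

We claim $S\subseteq E$. If $s\in S$ has infinite order, apply (6.1) with $h=s$. If $s$ has finite order $m\le J$, apply (6.1) with $h=sgs^{-1}=sgs^{m-1}\in S^{\le3J}$. Either way $s\in E$.

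The map $\chi(s)=b/a$ is a homomorphism $E\to\mathbb Q^\times$. If $\chi(s)>0$, comparing stable lengths gives $\chi(s)=1$. So $\ker\chi$ has index at most 2 in $E$. It lies in $Z(g)$, so it is virtually cyclic by Proposition 5.2(b). Hence $E$ is virtually cyclic. ∎

## 7. Proof of Theorem C

In this section, bounds may depend on the elements chosen.

**Lemma 7.1.** If $g,h$ are independent, then the lengths of the common $0$-prefixes of $g^m$ and $h^m$ are bounded independently of $m$. The same holds for $0$-suffixes.

*Proof.* Independent elements have infinite order. By Proposition 5.2(c), there is $C$ such that, for $i\le m$, the elements $g^i$ and $h^i$ are $C$-prefixes of $g^m$ and $h^m$ respectively.

Suppose there are arbitrarily long common $0$-prefixes $p$, and let $I$ be a finite set of positive integers. If $p$ is long enough, Lemma 2.1(d) shows that each $g^i$ with $i\in I$ is a $\kappa(C+1)$-prefix of $p$, and hence of $h^m$. If $\min I$ is large, Lemma 2.1(e) gives $g^i=h^{j_i}t_i$, with $|t_i|$ bounded independently of $I$.

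If $\#I$ is large, then $t_i=t_{i'}$ for some $i\ne i'$, say with $j_i\le j_{i'}$. So $g^{i'}=h^kg^i$, where $k=j_{i'}-j_i$. Here $k\ge1$, because $g$ has infinite order. Thus $h^k\in Z(g)$, a contradiction. ∎

**Lemma 7.2.** If $M$ is not elementary, there are a number $C$ and a finite set $F$ of elements of length at least $\ell(C)$ such that, for every sufficiently long $x\in M$, some $f\in F$ has $c(x,f),c(f,x)\le C$.

*Proof.* By Theorem B there is a free pair $(u,v)$. The elements $g_i=u^iv$, for $1\le i\le2\beta+1$, are pairwise independent. By Lemma 7.1, there is $m_0$ such that, for every $m$, no two of the $g_i^m$ share a $0$-prefix or a $0$-suffix of length at least $m_0$. Put $L=\kappa m_0+\delta$ and $C=\kappa(L+1)$. Choose $m$ so that every $f_i=g_i^m$ has length at least $\ell(C)$, and let $F=\{f_i\}$.

Let $|x|\ge L$, and fix a $0$-suffix $s$ of $x$ of length $L$. If $c(x,f_i)\ge C$, then Lemma 2.1(b) gives a $0$-prefix $y_i$ of $f_i$ with $|sy_i|\le\delta$. By Lemma 2.1(a), $|y_i|\ge m_0$. So these $y_i$ are distinct, and the $sy_i$ are distinct elements of $B_\delta$. Hence at most $\beta$ indices have $c(x,f_i)\ge C$. By symmetry, at most $\beta$ have $c(f_i,x)\ge C$. At least one index remains. ∎

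**Proof of Theorem C.** Cutting geodesics gives $\#\Sigma_{r+s}\le\#\Sigma_r\cdot\#\Sigma_s$. By Fekete's lemma, $\lambda=\lim(\#\Sigma_r)^{1/r}$ exists and $\#\Sigma_r\ge\lambda^r$. Since $M$ is infinite, also $\lambda=\lim(\#B_r)^{1/r}$. Theorem B gives $\lambda\ge2^{1/N}$.

Take $F$ and $C$ from Lemma 7.2, and let $r\ge\ell(C)$ be large. One element $f\in F$ works for all $x$ in some $X\subseteq\Sigma_r$ with $\#X\ge\#\Sigma_r/\#F$.

Put $\rho=\kappa(C+2\kappa+1)$. Join distinct $x,x'\in X$ by an edge if $xt=x't'$ for some $t,t'\in B_\rho$. By right cancellation, this graph has degree at most $(\#B_\rho)^2$. So it has a set $X'$ of pairwise non-adjacent vertices with $\#X'\ge\varepsilon\,\#\Sigma_r$, where $\varepsilon>0$ does not depend on $r$.

We claim that the family $(xf)_{x\in X'}$ is free. Lemma 2.2 applies to every sequence $x_1,f,\dots,x_k,f$ with $x_i\in X'$ and $k\ge1$. So its product has positive length, and has $x_1$ as a $(C+2\kappa)$-prefix. If two such products are equal, Lemma 2.1(d) shows that their first terms are equal or adjacent, and hence equal. Cancellation and induction prove the claim.

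This free family lies in $B_{r+r_1}$, where $r_1=\max_{f\in F}|f|$. Hence $(\varepsilon\,\#\Sigma_r)^k\le\#B_{k(r+r_1)}$ for all $k$. Taking $k$-th roots and letting $k\to\infty$ gives
$$\#\Sigma_r\le\varepsilon^{-1}\lambda^{r+r_1}.$$
Since $\lambda>1$, the ratio $\#B_{r+r_1}/\lambda^r$ is also bounded. The free family has at least $\varepsilon\lambda^r$ elements, so it occupies at least a fixed positive proportion of $B_{r+r_1}$. ∎

## 8. Examples and comparison with the boundary

**Example 8.1 (no reduction to groups).** Malcev [M] showed that
$$\langle a,b,c,d,x,y,u,v\mid ax=by,\ cx=dy,\ au=bv\rangle$$
is cancellative but embeds in no group. Each side of each relation is a letter from $\{a,b,c,d\}$ followed by one from $\{x,y,u,v\}$, and two such pairs in a word cannot overlap. So all directed paths are geodesic, and two paths with the same ends never differ at two consecutive vertices. Hence the monoid is 1-hyperbolic, and Theorems A–C apply to it.

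**Example 8.2 (right cancellation is not enough).** The monoid $\langle a,b\mid ba=b^2\rangle$ has normal forms $a^ib^j$, of length $i+j$. Right multiplication by each generator is injective. The Cayley graph, with parallel edges identified, is a tree: the ray $(a^i)_i$, with a ray $(a^ib^j)_j$ attached at each vertex. So the monoid is right cancellative and 0-hyperbolic, and it has infinitely many boundary points.

Its growth is quadratic, so it contains no free pair and is not elementary. Also $a^Nb^N\ne b^{2N}=b^Na^N$ for all $N\ge1$. Thus Theorems A–C all fail for it.

Theorems 4.4 and 5.2 of [H] are worded for right cancellative monoids. This example shows that they need more, such as the two-sided hypothesis stated in the abstract and introduction of that paper.

**Example 8.3 (left cancellation is not enough).** The monoid $\langle a,b\mid ab=b\rangle$ is left cancellative, and its geodesic words are the normal forms $b^ja^i$. Consider the triangle for the product $b^ja^i\cdot b^ka^l$. Every vertex lies on two sides, except, when $k\ge1$, the vertices $b^ja^s$ with $0<s<i$. These lie on the first side and have an edge to the vertex $b^{j+1}$ of the second side. So the monoid is 1-hyperbolic. Its growth is quadratic and $a^Nb^N\ne b^Na^N$, so again Theorems A–C all fail.

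**Remark 8.4.** In [H], "non-elementary" means that the boundary is infinite. This implies that $M$ is not elementary in our sense.

Boundary points are equivalence classes of geodesic rays and anti-rays, and two of these that share infinitely many vertices are equivalent. So $k$ boundary points give $k$ disjoint infinite paths in the undirected Cayley graph. Its balls of radius $r$ about $1$ then contain at least $kr-r_0$ vertices, for some $r_0$ independent of $r$. If $M$ embeds in a virtually cyclic group, this graph has at most linear growth, so $k$ is bounded.

## References

[AL1] G. Arzhantseva, I. Lysenok, *Growth tightness for word hyperbolic groups*, Math. Z. 241 (2002).

[AL2] G. Arzhantseva, I. Lysenok, *A lower bound on the growth of word hyperbolic groups*, J. London Math. Soc. 73 (2006).

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

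[C] M. Coornaert, *Mesures de Patterson–Sullivan sur le bord d'un espace hyperbolique au sens de Gromov*, Pacific J. Math. 159 (1993).

[DS] T. Delzant, M. Steenbock, *Product set growth in groups and hyperbolic geometry*, J. Topol. 13 (2020).

[F] K. Fujiwara, *Subgroups generated by two pseudo-Anosov elements in a mapping class group. II. Uniform bound on exponents*, arXiv:0908.0995.

[GK] R. Gray, M. Kambites, *A strong geometric hyperbolicity property for directed graphs and monoids*, J. Algebra 420 (2014); arXiv:1401.0752.

[H] M. Hamann, *Free submonoids of hyperbolic monoids*, arXiv:2403.07374.

[K] M. Koubi, *Croissance uniforme dans les groupes hyperboliques*, Ann. Inst. Fourier 48 (1998).

[M] A. Malcev, *On the immersion of an algebraic ring into a field*, Math. Ann. 113 (1937).

[Y] W. Yang, *Statistically convex-cocompact actions of groups with contracting elements*, Int. Math. Res. Not. (2019).
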